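\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cexample}[theorem]{Counterexample}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vecx}{\underline{x}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
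\newcommand{\PP}{\mathbb{P}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Complete intersections and toric rings without weakly lim Ulrich sequences]{Weakly lim Ulrich sequences do not always exist\\ for complete intersections and toric rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yhee found local domains with no Ulrich modules and no weakly lim Ulrich sequences. Her rings are not Cohen--Macaulay. Iyengar, Ma, Walker, and Zhuang later found Cohen--Macaulay rings with no Ulrich modules, and left open whether these have lim Ulrich sequences. We show that they do not even have weakly lim Ulrich sequences. In every characteristic, we construct normal complete intersections with isolated singularities in all dimensions $d\geq 2$, and normal toric rings in all dimensions $d\geq3$, that have neither Ulrich modules nor weakly lim Ulrich sequences. For complete local domains of dimension $2$, we give a numerical condition on a resolution of singularities that produces an Ulrich module of rank two. When the blowup of the maximal ideal has rational singularities, this condition is equivalent to the existence of an Ulrich module and to the existence of a weakly lim Ulrich sequence.
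\end{abstract}

\maketitle

\section{Introduction}

We show that weakly lim Ulrich sequences can fail to exist over Cohen--Macaulay rings, including normal complete intersections and toric rings, in every characteristic. We also determine exactly when Ulrich modules and weakly lim Ulrich sequences exist for a large class of domains of dimension $2$.

A maximal Cohen--Macaulay (MCM) module $M$ over a local ring needs at most $e(M)$ generators, and it is called Ulrich if it needs that many. Ulrich asked in 1984 whether every Cohen--Macaulay local ring has such a module \cite{U}. The answer is yes for rings of minimal multiplicity \cite{BHU} and for strict complete intersections \cite{HUB}. Ma introduced (weakly) lim Ulrich sequences, which satisfy the Ulrich condition only asymptotically. He constructed them over standard graded rings in positive characteristic, and used them to prove Lech's conjecture for graded base rings \cite{M}; see \cite{IMW22} for further applications. A proof of Lech's conjecture in general has since been announced \cite{OAI}.

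The following results on the existence problem are the closest to ours.
\begin{enumerate}
\item Yhee \cite{Y} constructed complete local domains of every dimension $d\geq2$ with no Ulrich modules, and showed that for $d=2$ they have no weakly lim Ulrich sequences. Her method needs the ring to differ from its $S_2$-ification, so these rings are not Cohen--Macaulay.
\item Iyengar, Ma, Walker, and Zhuang \cite{IMWZ} constructed Gorenstein normal domains, and non-normal complete intersections, with no Ulrich modules. After their Theorem 1.1 they state that they do not know whether these rings have lim Ulrich sequences.
\item Iyengar, Ma, and Walker \cite{IMW25} proved that a complete equidimensional ring of dimension $2$ has an Ulrich module if the exceptional fiber of the blowup of its maximal ideal is geometrically reduced.
\item Anghel \cite{A} found smooth complex projective surfaces with no Ulrich bundles. Anghel and Chindea \cite{AC} obtained normal domains with no lim Cohen--Macaulay sequences, and so no lim Ulrich sequences, in characteristic zero and in mixed characteristic. These domains have dimension at least $3$ and are necessarily not Cohen--Macaulay.
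\end{enumerate}
To our knowledge, no Cohen--Macaulay ring was known to have no weakly lim Ulrich sequences. Our main theorem provides such rings with very mild singularities.

\begin{alphthm}\label{thm:A}
Let $k$ be an algebraically closed field of any characteristic. Each of the following classes contains a complete local $k$-algebra with no weakly lim Ulrich sequences:
\begin{enumerate}[label=(\alph*)]
\item for each $d\geq2$, the normal complete intersection domains of dimension $d$ and codimension $3$ with an isolated singularity;
\item for each $d\geq 3$, the completions of normal simplicial toric rings of dimension $d$;
\item for each $d\geq 6$, the completions of Gorenstein normal toric rings of dimension $d$.
\end{enumerate}
For each of these rings there is $c>0$ such that $\nu(M)\leq(1-c)\,e(M)$ for every MCM module $M$. In particular, they have no Ulrich modules.
\end{alphthm}

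The rings in (a) are factorial when $d\geq4$. The rings in (b) are abelian quotient singularities in characteristic zero and are strongly $F$-regular in positive characteristic. For these three classes, even the absence of Ulrich modules appears to be new. The bounds on $d$ in (a) and (b) are optimal, because rings of dimension one and rational surface singularities have Ulrich modules \cite{BHU}.

We also settle the question left open in \cite{IMWZ}. The hypothesis of the next theorem is that of \cite[Theorem 3.1]{IMWZ}, which is the source of the Gorenstein and complete intersection examples there.

\begin{alphthm}\label{thm:B}
Let $(R,\m)$ be a local ring of dimension $d\geq2$, and let $B$ be the blowup of $\m$. Suppose that $\m\cO_B=\cI^n$ for a locally principal ideal sheaf $\cI$ and an integer $n\geq2$. Then $R$ has no weakly lim Ulrich sequences.
\end{alphthm}

Both theorems are proved by cutting down to dimension $2$. There, Yhee showed that over a domain a weakly lim Ulrich sequence can be replaced by a lim Ulrich sequence of torsion-free modules \cite{Y}. We show that the modules can be taken to be MCM.

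\begin{alphthm}\label{thm:C}
A complete local ring of dimension $2$ has a weakly lim Ulrich sequence if and only if the supremum of $\nu(M)/e(M)$ over all MCM modules $M$ is $1$.
\end{alphthm}

The proof in \cite{IMWZ} compares a subsheaf and a quotient of the sheaf that an Ulrich module defines on the exceptional fiber. We make this comparison for every MCM module, with an error linear in $e(M)-\nu(M)$. The hypothesis of Theorem \ref{thm:B} is too restrictive for our toric rings, so we also give a second obstruction, which uses only two nilpotent sections on the exceptional fiber (Theorem \ref{thm:pencil}).

In the last section we turn to existence. Let $R$ be a complete local domain of dimension $2$. Choose a resolution of singularities $Y\to\Spec R$ on which $\m\cO_Y=\cO_Y(-Z)$ is invertible.

\begin{alphthm}\label{thm:D}
Let $R$ be a complete local domain of dimension $2$ with infinite residue field. Consider the following conditions.
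\begin{enumerate}[label=(\alph*)]
\item $R$ has a weakly lim Ulrich sequence.
\item $R$ has an Ulrich module.
\item $R$ has an Ulrich module of rank two.
\item $D\cdot(Z-D)\geq0$ for every divisor $D$ with $0\leq D\leq Z$.
\end{enumerate}
Then $(d)\Rightarrow(c)\Rightarrow(b)\Rightarrow(a)$. If the blowup of $\m$ is normal with rational singularities, then all four conditions are equivalent.
\end{alphthm}

Condition (d) holds whenever the exceptional fiber is generically reduced. So for domains, Theorem \ref{thm:D} extends the existence statement of \cite{IMW25}. Condition (d) also holds whenever $e(R)\leq3$, and Yhee's examples show that this bound is sharp.

\section{Preliminaries}

Local rings $(R,\m,k)$ are Noetherian and modules are finitely generated. We assume that $k$ is infinite. This is harmless in Theorems \ref{thm:B} and \ref{thm:C}: see Remark \ref{rmk:finite}.

\subsection*{Notation}
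Let $d=\dim R$ and let $M$ be an $R$-module.
\begin{itemize}
\item $\vecx=x_1,\dots,x_d$ generates a minimal reduction $Q$ of $\m$.
\item $\ell(M)$ is the length of $M$ over $R$, and $\nu(M)=\ell(M/\m M)$.
\item $e(M)=d!\lim_n \ell(M/\m^nM)/n^d$, which is zero when $\dim M<d$.
\item $\chi(\vecx;M)=\sum_{i\geq0}(-1)^i\ell(H_i(\vecx;M))$ and $\chi_1(\vecx;M)=\ell(M/QM)-\chi(\vecx;M)$.
\end{itemize}
By \cite{S}, we have $\chi(\vecx;M)=e(M)$ and $\chi_1(\vecx;M)\geq0$. If $M$ is MCM, then $\chi_1(\vecx;M)=0$.

\subsection{Ulrich modules and weakly lim Ulrich sequences}

\begin{definition}
An \emph{Ulrich module} is a nonzero MCM module $M$ with $\nu(M)=e(M)$, or equivalently $\m M=QM$. A sequence $\{M_n\}$ of modules of dimension $d$ is \emph{weakly lim Ulrich} if
\[
\lim_{n\to\infty}\frac{\chi_1(\vecx;M_n)}{\nu(M_n)}=0\qquad\text{and}\qquad\lim_{n\to\infty}\frac{e(M_n)}{\nu(M_n)}=1.
\]
It is \emph{lim Ulrich} if moreover $\ell(H_i(\vecx;M_n))/\nu(M_n)\to0$ for all $i\geq1$.
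\end{definition}

These notions do not depend on the system of parameters used \cite{M,BHM}. A constant sequence of Ulrich modules is lim Ulrich. We measure the failure of the Ulrich condition by
\[
\delta(M)\coloneqq\ell(\m M/QM)+\chi_1(\vecx;M)=2\ell(M/QM)-\nu(M)-e(M).
\]
Since $e(M)-\nu(M)=\ell(\m M/QM)-\chi_1(\vecx;M)$, we have $|e(M)-\nu(M)|\leq\delta(M)$. If $M$ is MCM, then $\delta(M)=e(M)-\nu(M)=\ell(\m M/QM)$.

\begin{lemma}\label{lem:gap}
The ring $R$ has no weakly lim Ulrich sequences if and only if there is $c>0$ such that $\delta(M)\geq c\,e(M)$ for every $R$-module $M$.
\end{lemma}

\begin{proof}
We have $\delta=2\chi_1+e-\nu$, so $\delta(M_n)/e(M_n)\to0$ along a weakly lim Ulrich sequence. Conversely, if there is no such $c$, choose $M_n$ with $\delta(M_n)<e(M_n)/n$. Then $M_n$ has dimension $d$. The bounds $\chi_1\leq\delta$ and $|e-\nu|\leq\delta$ show that $\{M_n\}$ is weakly lim Ulrich.
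\end{proof}

\begin{lemma}\label{lem:cut}
If $R$ has a weakly lim Ulrich sequence, then so do $\widehat R$ and $R/(x_{j+1},\dots,x_d)$ for $1\leq j<d$.
\end{lemma}

\begin{proof}
Completion preserves all the lengths involved. For the quotients it suffices to treat $R'=R/x_dR$. The sequence $\vecx'=x_1,\dots,x_{d-1}$ generates a minimal reduction of $\m R'$. Put $M'=M/x_dM$. Then $\nu(M')=\nu(M)$ and $M'/\vecx'M'=M/QM$. Also
\[
e(M)=\chi(\vecx';M')-\chi(\vecx';0:_Mx_d)\leq e_{R'}(M').
\]
Hence $\delta_{R'}(M')\leq\delta(M)$, and Lemma \ref{lem:gap} applies.
\end{proof}

\subsection{The blowup}
Let $B=\Proj\bigoplus_n\m^n$, let $E=\Proj\gr_\m(R)$ be the exceptional fiber, and let $\cO_B(1)=\m\cO_B$ be the ideal of $E$. The \emph{strict transform} of $M$ is the sheaf $\cF_M$ on $B$ associated to $\bigoplus_n\m^nM$. A local equation of $E$ is a nonzerodivisor on $\cF_M$. The restriction $\cU_M\coloneqq\cF_M|_E$ is the sheaf associated to $\gr_\m(M)$.

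For a sheaf on a projective $k$-scheme, $h^i$ and $\chi$ are computed over $k$, as are all degrees. We use the Riemann--Roch formula in the following form. If $\cG$ is coherent and $\cL$ is invertible on a projective curve, possibly reducible and nonreduced, then
\begin{equation}\label{eq:RR}
\chi(\cG\otimes\cL)-\chi(\cG)=\sum_\Gamma\ell(\cG_{\eta_\Gamma})\deg(\cL|_\Gamma).
\end{equation}
Here $\Gamma$ runs over the reduced one-dimensional components and $\eta_\Gamma$ is the generic point of $\Gamma$. When $d=2$ and $\cG$ is a sheaf on $E$, we write $e(\cG)$ for the value of \eqref{eq:RR} at $\cL=\cO_E(1)$. Thus $e(\cU_M)=e(M)$.

\section{Weakly lim Ulrich sequences over rings of dimension 2}

The first two steps of the next proof are quantitative forms of the reductions in \cite[Section 4]{Y}. The third is the MCM approximation of Auslander and Buchweitz \cite{AB}. A replacement in the same spirit, for lim Cohen--Macaulay sequences in dimension at least $3$, appears in \cite{AC}.

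\begin{theorem}\label{thm:replace}
Let $R$ be a complete local ring of dimension $2$. There is a constant $C>0$ with the following property. For every $R$-module $M$ of dimension $2$, there is an MCM module $N$ with
\[
e(N)\geq e(M)\qquad\text{and}\qquad\delta(N)\leq C\,\delta(M).
\]
\end{theorem}

\begin{proof}
Write $T(L)$ for the largest submodule of $L$ of dimension at most one. Suppose that $L\neq0$ and $T(L)=0$. By local duality, $H^1_\m(L)$ has finite length. The module $L^+$ of sections of $L$ on the punctured spectrum is therefore finitely generated and MCM, and $L^+/L=H^1_\m(L)$. The long exact sequence of Koszul homology gives $H_2(\vecx;L)=0$ and $H_1(\vecx;L)\cong0:_{H^1_\m(L)}Q$. Hence
\begin{equation}\label{eq:socle}
\ell\bigl(0:_{H^1_\m(L)}\m\bigr)\leq\chi_1(\vecx;L)\leq\delta(L).
\end{equation}
Put $R_1=R/T(R)$ and $S=R_1^+$. The ring $S$ is module-finite over $R$, and it is a finite product of complete Cohen--Macaulay local rings of dimension $2$. Let $\omega$ be its canonical module. Fix $t$ with $\m^tS\subseteq R_1$.

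\emph{Step 1.} Let $M_1=M/T(M)$. This is an $R_1$-module with $T(M_1)=0$ and $e(M_1)=e(M)$. The modules $M_1/QM_1$ and $\m M_1/QM_1$ are quotients of $M/QM$ and $\m M/QM$. So $\delta(M_1)\leq\delta(M)$.

\emph{Step 2.} Let $M_2=SM_1\subseteq M_1^+$ and $\lambda=\ell(M_2/M_1)$. Then $T(M_2)=0$ and $e(M_2)=e(M_1)$. The module $M_2/M_1\subseteq H^1_\m(M_1)$ is killed by $\m^t$, so \eqref{eq:socle} gives
\[
\lambda\leq\ell\bigl(\Hom_R(R/\m^t,H^1_\m(M_1))\bigr)\leq\ell(R/\m^t)\,\delta(M_1).
\]
We have $\ell(M_2/QM_2)\leq\ell(M_1/QM_1)+\lambda$ and
\[
\nu(M_1)\leq\nu(M_2)+\ell(\Tor_1^R(M_2/M_1,k))\leq\nu(M_2)+\nu(\m)\lambda.
\]
Thus $\delta(M_2)\leq\delta(M_1)+(2+\nu(\m))\lambda$, which is at most a fixed multiple of $\delta(M)$.

\emph{Step 3.} For an $S$-module $L$, the module $\Ext^1_S(L,\omega)$ is the Matlis dual of $H^1_\m(L)$. By \eqref{eq:socle}, the module $\Ext^1_S(M_2,\omega)$ is generated by some $b\leq\delta(M_2)$ elements. These elements define an extension of $S$-modules
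\[
0\to\omega^{\oplus b}\to N\to M_2\to0
\]
whose connecting map $\Hom_S(\omega^{\oplus b},\omega)\to\Ext^1_S(M_2,\omega)$ is surjective. Since $\Ext^1_S(\omega,\omega)=0$, we get $\Ext^1_S(N,\omega)=0$, and so $H^1_\m(N)=0$. Clearly $H^0_\m(N)=0$, so $N$ is MCM over $R$. Finally, $e(N)=e(M_2)+b\,e(\omega)\geq e(M)$ and $\nu(N)\geq\nu(M_2)$. Therefore
\[
\delta(N)=e(N)-\nu(N)\leq e(M_2)-\nu(M_2)+b\,e(\omega)\leq(1+e(\omega))\,\delta(M_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If the supremum is $1$, then MCM modules with $\nu(M_n)/e(M_n)\to1$ form a lim Ulrich sequence. Otherwise there is $c>0$ with $\delta(N)\geq c\,e(N)$ for all MCM modules $N$. By Theorem \ref{thm:replace}, we then have $\delta(M)\geq(c/C)\,e(M)$ for all $M$. Now apply Lemma \ref{lem:gap}.
\end{proof}

\begin{remark}\label{rmk:finite}
A weakly lim Ulrich sequence remains so under a flat local extension $R\to R'$ for which $\m R'$ is the maximal ideal. Such an extension also preserves the hypothesis of Theorem \ref{thm:B}, so that theorem for finite $k$ follows from the case of infinite $k$. For Theorem \ref{thm:C}, choose a finite unramified flat local extension $R'$ whose maximal ideal has a reduction generated by two elements. The proof above applies to $R'$. Restricting an MCM module from $R'$ to $R$ multiplies both $\nu$ and $e$ by the degree of the extension, so the conclusion descends.
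\end{remark}

If $M$ is Ulrich and $d=2$, then $\cU_M(-1)$ has no cohomology \cite[Section 2]{IMWZ}. We need the following extension to all MCM modules.

\begin{prop}\label{prop:estimate}
Let $R$ be a local ring of dimension $2$. There is a constant $\gamma>0$ such that every MCM module $M$ satisfies
\[
h^0(\cU_M(-1))\leq h^1(\cU_M(-1))\leq\gamma\,\delta(M).
\]
Consequently, if $\cU'$ is a subsheaf and $\cU''$ is a quotient of $\cU_M$, then
\begin{equation}\label{eq:subquot}
\chi(\cU'(-1))-\chi(\cU''(-1))\leq2\gamma\,\delta(M).
\end{equation}
\end{prop}

\begin{proof}
Write $\cU=\cU_M$. Choose $\rho\geq1$ with $\m^{\rho+1}=Q\m^\rho$, and put $\gamma=\sum_{j=1}^\rho j\,\nu(\m^{j-1})$. Regard $\gr_\m(M)$ as a module over $k[X_1,X_2]$ through the initial forms of $x_1,x_2$. Let $b_j$ be the number of its minimal generators of degree $j$. For $j\geq1$ there is a surjection
\[
\m^{j-1}\otimes_R(\m M/QM)\to\m^jM/Q\m^{j-1}M.
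\]
So $b_j\leq\nu(\m^{j-1})\,\delta(M)$ for $j\geq1$, and $b_j=0$ for $j>\rho$. Let $\pi\colon E\to\PP^1$ be the finite map given by $x_1,x_2$. Then $\pi_*\cU(-1)$ is a quotient of $\bigoplus_{j=0}^\rho\cO(-j-1)^{\oplus b_j}$. Since $H^1$ is right exact on a curve and $h^1(\PP^1,\cO(-j-1))=j$, we get $h^1(\cU(-1))\leq\gamma\,\delta(M)$.

For large $n$, we have $\ell(\m^nM/\m^{n+1}M)=(n+1)e(M)+\chi(\cU(-1))$. Summing gives
\[
\ell(M/\m^{n+1}M)=\binom{n+2}{2}e(M)+(n+1)\chi(\cU(-1))+\text{constant}.
\]
The left side is at most $\ell(M/Q^{n+1}M)$, which equals $\binom{n+2}2e(M)$ because $M$ is MCM. Hence $\chi(\cU(-1))\leq0$, which is the first inequality.

Finally, $\chi(\cU'(-1))\leq h^0(\cU(-1))$ and $-\chi(\cU''(-1))\leq h^1(\cU(-1))$. This gives \eqref{eq:subquot}.
\end{proof}

\section{Weakly lim Ulrich sequences do not always exist for Cohen--Macaulay rings}

We first run the argument of \cite[Theorem 3.1]{IMWZ} with \eqref{eq:subquot} in place of the vanishing of cohomology.

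\begin{proof}[Proof of Theorem \ref{thm:B}]
The hypothesis passes to $\widehat R$ and to $R/(x_3,\dots,x_d)$, since their blowups map to $B$. By Lemma \ref{lem:cut}, we may assume that $R$ is complete of dimension $2$. The ideal $\cI$ is invertible, because $\cI^n$ is.

Let $M$ be MCM. Put $\cF=\cF_M$ and $\cG=\cF/\cI\cF$. The sheaf $\cU_M=\cF/\cI^n\cF$ has a filtration with factors $\cI^j\cF/\cI^{j+1}\cF\cong\cG\otimes\cI^j$ for $0\leq j<n$. In particular $e(M)=n\,e(\cG)$. Also $\cG$ is a quotient of $\cU_M$, and $\cG\otimes\cI^{n-1}$ is a subsheaf. Since $\cI^n=\cO_B(1)$, formulas \eqref{eq:RR} and \eqref{eq:subquot} give
\[
\frac{n-1}{n^2}\,e(M)=\frac{n-1}{n}\,e(\cG)=\chi(\cG\otimes\cI^{n-1}(-1))-\chi(\cG(-1))\leq2\gamma\,\delta(M).
\]
So $\nu(M)/e(M)$ is bounded away from $1$, and Theorem \ref{thm:C} applies.
\end{proof}

The next obstruction allows $B$ to have arbitrary singularities at closed points.

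\begin{theorem}\label{thm:pencil}
Let $R$ be a local ring of dimension $2$. Suppose that $W=E_{\mathrm{red}}$ is an irreducible regular curve with generic point $\eta$, and that $\cO_{B,\eta}$ is a discrete valuation ring. Let $s,t\in H^0(E,\cO_E(1))$ be sections that are killed by the ideal of $W$ and are nonzero at $\eta$. Write $t=\varphi s$ at $\eta$, where $\varphi\in k(W)^\times$, and let $P$ be the divisor of poles of $\varphi$ on $W$. If
\[
\deg P>\deg W\coloneqq\deg\cO_W(1),
\]
then neither $R$ nor $\widehat R$ has a weakly lim Ulrich sequence.
\end{theorem}

\begin{proof}
The function $\varphi$ exists because the socle of $\cO_{E,\eta}$ is one-dimensional. Completing $R$ changes neither $E$ nor the completion of $\cO_{B,\eta}$. So we may assume that $R$ is complete.

Let $M$ be MCM and put $\cU=\cU_M$. The stalk $(\cF_M)_\eta$ is torsion-free over $\cO_{B,\eta}$, so it is free of some rank $r$. Then $\cU_\eta\cong\cO_{E,\eta}^{\oplus r}$ and $e(M)=r\,e(R)$. Let $\cG$ be the quotient of $\cU|_W$ by its torsion. It is a vector bundle of rank $r$ on $W$ and a quotient of $\cU$.

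Let $\cU'\subseteq\cU$ be the sum of the images of $s,t\colon\cU(-1)\to\cU$. This is a sheaf on $W$. Since $\cU_\eta$ is free and $s$ generates the socle at $\eta$, multiplication by $s$ identifies $\cG(-1)_\eta$ with $\cU'_\eta$. Under this identification, the quotient of $\cU'$ by its torsion is
\[
\cG(-1)+\varphi\,\cG(-1)=\cG(-1)\otimes\cO_W(P).
\]
The torsion has finite length, so $\chi(\cU'(-1))\geq\chi(\cG(-1))+r(\deg P-\deg W)$. By \eqref{eq:subquot},
\[
\frac{\deg P-\deg W}{e(R)}\,e(M)\leq2\gamma\,\delta(M).
\]
Now apply Theorem \ref{thm:C}.
\end{proof}

For the rest of this section, $k$ is algebraically closed. For a graded ring $A$, we write $A_\ev=\bigoplus_jA_{2j}$. All of our counterexamples come from the following theorem.

\begin{theorem}\label{thm:graded}
Let $A$ be a finitely generated $\mathbb N$-graded normal $k$-domain of dimension $d\geq2$, with $A_0=k$ and $A_1=0$. Suppose that $A_\ev$ is generated by $A_2$, and embed $V=\Proj A_\ev$ in projective space by $A_2$. Suppose that there are nonzero $s,t\in A_3$ such that the divisor of poles of the rational function $\varphi=t/s$ on $V$ has degree greater than $\deg V$. Then neither the localization nor the completion of $A$ at $\m=A_{>0}$ has a weakly lim Ulrich sequence.
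\end{theorem}

\begin{proof}
The ring $A_\ev$ is normal of dimension $d$, and $\varphi=st/s^2$ lies in $k(V)$. Choose general elements $x_1,\dots,x_d\in A_2$. They generate a reduction of $A_2A$. If $a\in A_j$ with $j\geq2$, then $a^2\in(A_2)^j$, so $a$ is integral over $A_2A$. Hence $x_1,\dots,x_d$ generate a minimal reduction of $\m$.

Let $W\subseteq V$ be defined by $x_3=\dots=x_d=0$. Since $V$ is normal, Bertini's theorem shows that $W$ is a smooth irreducible curve of degree $\deg V$. It avoids the singular locus of $V$ and the intersection of the divisors of zeros and poles of $\varphi$. The forms $s^2$ and $t^2$ do not vanish identically on it. In particular, the divisor of poles of $\varphi|_W$ has degree greater than $\deg W$.

Put $A'=A/(x_3,\dots,x_d)$ and $\m'=\m A'$, so that $\Proj A'_\ev=W$. By Lemma \ref{lem:cut}, it suffices to check that $A'_{\m'}$ satisfies the hypotheses of Theorem \ref{thm:pencil}. Let $B$ and $E$ refer to this ring.

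The ideal $(\m')^n$ lies in degrees at least $2n$ and contains $A'_{2j}$ for all $j\geq n$. Splitting by the parity of the degree therefore gives
\[
\gr_{\m'}(A')=A'_\ev\oplus\n,
\]
where $A'_{2n}$ is placed in degree $n$, and $\n$ is spanned by the initial forms of elements of odd degree. Odd elements of $(\m')^i$ and $(\m')^j$ have degrees at least $2i+1$ and $2j+1$. Their product is even, so it lies in $(\m')^{i+j+1}$. Thus $\n$ is an ideal with $\n^2=0$. It follows that $E_{\mathrm{red}}=W$. The initial forms of $s$ and $t$ lie in $\n$, so they are sections of $\cO_E(1)$ killed by the ideal of $W$.

It remains to compute $\cO_{B,\eta}$. Take $x\in A'_2$ not vanishing identically on $W$, and consider the chart $T=A'[\m'/x]\subseteq A'_x$. This ring is nonnegatively graded, $T_0=(A'_x)_0$ is the coordinate ring of an open subset of $W$, and $\eta$ is the prime $T_{>0}$. Let $K=k(W)$ and $u=s/x\in T_1$. We have $u^2=x\cdot(s^2/x^3)$, where $s^2/x^3\in K^\times$. So $u$ is a unit of degree one in $A'_x\otimes_{T_0}K$, and this ring must be $K[u,u^{-1}]$. Its subring $T\otimes_{T_0}K$ is nonnegatively graded and contains $u$, so it equals $K[u]$. Hence $\cO_{B,\eta}=K[u]_{(u)}$ and $\cO_{E,\eta}=K[u]/(u^2)$. In the trivialization of $\cO_E(1)$ given by $x$, the sections $s$ and $t$ are $u$ and $(\varphi|_W)u$. All the hypotheses of Theorem \ref{thm:pencil} hold.
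\end{proof}

The equations below have the shape of those in \cite[Section 4]{IMWZ}. We use more variables, and general cubics in place of the special ones there.

\begin{cexample}[Complete intersections]\label{ex:ci}
Let $d\geq2$, and let $f,g,h\in k[z_0,\dots,z_d]$ be general cubic forms. Put
\[
A=k[z_0,\dots,z_d,s,t]/(s^2-f,\ st-g,\ t^2-h),\qquad\deg z_i=2,\quad\deg s=\deg t=3.
\]

We first show that the Jacobian matrix has rank $3$ at every point of $\Spec A$ other than the origin. Such a point $(z,s,t)$ has $z\neq0$, say $z_0\neq0$. Let $J$ be the $3\times d$ matrix of partial derivatives of $f,g,h$ at $z$ with respect to $z_1,\dots,z_d$. The linear map sending $(f,g,h)$ to $(f(z),g(z),h(z),J)$ is surjective. Passing through the point imposes $3$ conditions on $(f,g,h)$. We count the further conditions imposed by a drop in rank.
\begin{itemize}
\item If $s=t=0$, then $J$ must have rank at most $2$. This has codimension $d-2$. Such points form a set of dimension $d+1$.
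\item If $(s,t)\neq(0,0)$, then the column space of the Jacobian contains $(2s,t,0)$ and $(0,s,2t)$. By Euler's formula it also contains $3(s^2,st,t^2)$. In every characteristic these three vectors span a plane. All columns of $J$ must lie in that plane, and this has codimension $d$. Such points form a set of dimension $d+3$.
\end{itemize}
In both cases the total codimension equals the dimension of the set of points. So the set of pairs consisting of a triple $(f,g,h)$ and a nonzero point of rank less than $3$ has dimension at most that of the space of triples. Its nonempty fibers over the space of triples have positive dimension, because of the grading. Hence the general fiber is empty.

It follows that $A$ is a complete intersection of dimension $d$ and codimension $3$ with an isolated singularity. It is normal by Serre's criterion, and it is a domain because $A_0=k$. Its completion has the same properties, by excellence. For $d\geq4$ the completion is factorial, by Grothendieck's theorem on complete intersections \cite[XI, 3.14]{SGA2}.

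We have $A_1=0$ and $A_\ev=k[z_0,\dots,z_d]/(fh-g^2)$. So $V\subseteq\PP^d$ is a sextic hypersurface, and $\varphi=g/f=h/g$. The scheme $f=g=0$ has codimension one in $V$ and degree $9$. At its generic points $h$ is nonzero, so it is cut out in $V$ by $g$ there. Thus the divisor of poles of $\varphi$ has degree at least $9>6$, and Theorem \ref{thm:graded} applies.
\end{cexample}

The cone in the next example is taken from Karpenkov's list of empty lattice pyramids \cite{K}. We verify directly the properties that we need.

\begin{cexample}[A toric ring of dimension $3$]\label{ex:toric}
Let $A$ be the semigroup ring of the lattice points in the cone in $\mathbb R^3$ spanned by
\[
(2,0,-1),\qquad(2,2,-1),\qquad(2,1,2).
\]
This is a normal simplicial toric ring. Grade it by the first coordinate. Let $\Pi$ be the triangle with vertices $(0,-1)$, $(2,-1)$, $(1,2)$. Then $A_j$ has a basis indexed by the lattice points of $\frac j2\Pi$.

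The triangle $\frac12\Pi$ lies between the vertical lines through $0$ and $1$. It meets them only at $(0,-\frac12)$ and $(1,-\frac12)$, so $A_1=0$. Lattice polygons are normal, so $A_\ev$ is generated by $A_2$. Thus $V$ is the toric surface of $\Pi$, and $\deg V=2\operatorname{area}(\Pi)=6$.

The triangle $\frac32\Pi$ contains $(1,-1)$, $(1,1)$, and $(2,1)$. Let $s\in A_3$ be the monomial for the first point, and let $t\in A_3$ be the sum of the monomials for the other two. In coordinates $(y,z)$ on the torus of $V$,
\[
\varphi=t/s=z^2+yz^2.
\]
The two slanted edges of $\Pi$ have lattice length one, so they correspond to lines on $V$. Their primitive inner normals are $(3,-1)$ and $(-3,-1)$. The orders of $\varphi$ along these lines are $\min\{-2,1\}=-2$ and $\min\{-2,-5\}=-5$. So the divisor of poles has degree at least $7>6$, and Theorem \ref{thm:graded} applies.
\end{cexample}

\begin{cexample}[A Gorenstein toric ring]\label{ex:gor}
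Let $A\subseteq k[u_1,u_2,v_1,v_2,w_1,w_2]$ be spanned by the monomials whose degrees in the $u$'s, the $v$'s, and the $w$'s all have the same parity. If $\operatorname{char}k\neq2$, this is the ring of invariants of a Klein four-group. It is a normal toric ring of dimension $6$. Its canonical module is spanned by the monomials of $A$ that involve all six variables \cite[Theorem 6.3.5]{BH}. This ideal is generated by $u_1u_2v_1v_2w_1w_2$, so $A$ is Gorenstein.

In the usual grading $A_1=0$, and $A_\ev$ is generated by the nine quadrics $u_iu_j$, $v_iv_j$, $w_iw_j$. So $V\subseteq\PP^8$ is a complete intersection of three quadrics, of degree $8$. The function $\varphi=u_2v_2w_2/u_1v_1w_1$ has a pole along each of the divisors $u_1=0$, $v_1=0$, $w_1=0$. Each of these is a complete intersection of two quadrics in a $\PP^6$. So the divisor of poles has degree at least $12>8$, and Theorem \ref{thm:graded} applies.
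\end{cexample}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (a) is Counterexample \ref{ex:ci}. For (b) and (c), adjoin power series variables to the completions of the rings in Counterexamples \ref{ex:toric} and \ref{ex:gor}. The new variables are part of a minimal reduction of the maximal ideal, so Lemma \ref{lem:cut} applies. The inequality for MCM modules follows from Lemma \ref{lem:gap}.
\end{proof}

\begin{remark}
Hypersurfaces have Ulrich modules \cite{HUB}. We do not know whether codimension $3$ can be lowered to $2$ in Theorem \ref{thm:A}(a).
\end{remark}

\section{A criterion for the existence of Ulrich modules in dimension 2}

In this section $R$ is a complete local domain of dimension $2$. By \cite{L78}, there is a proper birational map $g\colon Y\to B$ with $Y$ regular. Write $\cO_Y(1)=\m\cO_Y=\cO_Y(-Z)$. The divisor $Z$ is the closed fiber of $Y\to\Spec R$, so it is a projective curve over $k$. For divisors supported on $Z$, the intersection number is determined by $D\cdot\Gamma=\deg\cO_Y(D)|_\Gamma$ for components $\Gamma$ of $Z$. This form is negative definite \cite[Lemma 14.1]{L69}, and $Z^2=-e(R)$.

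Each divisor $0<D\leq Z$ is a Gorenstein curve over $k$, with dualizing sheaf
\begin{equation}\label{eq:adj}
\omega_D=\bigl(\omega_Z\otimes\cO_Y(D-Z)\bigr)|_D.
\end{equation}

The next lemma is a rank two analogue of results on the cohomology of general line bundles on nonreduced curves \cite{CF,NN}. Passing to rank two allows us to use half the degree of $\omega_Z$ as the slope on every component.

\begin{lemma}\label{lem:bundle}
Suppose that $D\cdot(Z-D)\geq0$ for all $0\leq D\leq Z$. Then there is a vector bundle $\cE$ of rank two on $Z$ with $H^0(Z,\cE)=H^1(Z,\cE)=0$.
\end{lemma}

\begin{proof}
Consider the vector bundles $\cE$ of rank two on $Z$ such that
\begin{equation}\label{eq:class}
\chi(\cE|_D)=D\cdot(Z-D)\qquad\text{for all }0<D\leq Z.
\end{equation}
By \eqref{eq:adj} and Serre duality, $\cO_Z\oplus\omega_Z$ is such a bundle. Choose one for which $\sum_{0<D\leq Z}h^1(\cE|_D)$ is as small as possible. Since $\chi(\cE)=0$, it suffices to show that this sum is zero. Suppose not, and let $D$ be minimal with $H^1(\cE|_D)\neq0$.

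By Serre duality there is a nonzero map $\tau\colon\cE|_D\to\omega_D$. We claim that $\tau$ is surjective at the generic point of each component $\Gamma$ of $D$. If not, its composite with $\omega_D\to\omega_D|_\Gamma$ is zero. By \eqref{eq:adj}, the kernel of the latter map is $\omega_{D-\Gamma}$. So $\tau$ gives a nonzero map $\cE|_{D-\Gamma}\to\omega_{D-\Gamma}$, contrary to the minimality of $D$.

Since $\chi(\cE|_D)\geq0$, there is also a nonzero section $\sigma\in H^0(\cE|_D)$. The curve $D$ has no embedded points, so $\sigma$ is nonzero at some generic point $\eta$. Write $\sigma_\eta=\varpi^j\sigma_0$, where $\varpi$ generates the maximal ideal of $\cO_{D,\eta}$, the element $\varpi^j$ is nonzero, and $\sigma_0$ has nonzero image in $\cE\otimes k(\eta)$. The kernel of $\tau$ and the span of $\sigma_0$ are two lines, possibly equal, in the plane $\cE\otimes k(\eta)$.

Choose a line bundle $\cL_1$ on $Z$ such that $\cE\otimes\cL_1^{-1}$ is globally generated. Since $k$ is infinite and $\rank\cE>\dim Z$, a general map $\cL_1\to\cE$ vanishes nowhere. Its image at $\eta$ is different from both lines. We obtain an extension of line bundles
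\[
0\to\cL_1\to\cE\to\cL_2\to0,
\]
with class $\epsilon\in H^1(Z,\cL_1\otimes\cL_2^{-1})$. Let $\bar\sigma\in H^0(\cL_2|_D)$ be the image of $\sigma$, and let $\tau_1$ be the restriction of $\tau$ to $\cL_1|_D$. At $\eta$, the section $\bar\sigma$ is nonzero and $\tau_1$ is an isomorphism. Therefore
\[
0\neq\bar\sigma\tau_1\in H^0(D,\cL_2\otimes\cL_1^{-1}\otimes\omega_D).
\]
By Serre duality, some class in $H^1(D,\cL_1\otimes\cL_2^{-1})$ pairs nontrivially with $\bar\sigma\tau_1$. Since $Z$ is a curve, this class lifts to a class $\xi\in H^1(Z,\cL_1\otimes\cL_2^{-1})$.

For $\lambda\in k$, let $\cE_\lambda$ be the extension with class $\epsilon+\lambda\xi$. It satisfies \eqref{eq:class}. For $0<D'\leq Z$, we have
\[
h^1(\cE_\lambda|_{D'})=h^1(\cL_1|_{D'})+h^1(\cL_2|_{D'})-\rank\partial_\lambda,
\]
where $\partial_\lambda\colon H^0(\cL_2|_{D'})\to H^1(\cL_1|_{D'})$ is multiplication by $\epsilon+\lambda\xi$. For all but finitely many $\lambda$, we have $\rank\partial_\lambda\geq\rank\partial_0$ for every $D'$.

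Now take $D'=D$. Then $\partial_0\bar\sigma=0$. The map $H^1(\tau_1)$ factors through $H^1(\cE|_D)$, so it kills the image of $\partial_0$. It does not kill $\xi\bar\sigma$, by the choice of $\xi$. Choose $w_1,\dots,w_m$ whose images under $\partial_0$ form a basis of the image of $\partial_0$. The vectors
\[
\partial_\lambda w_1,\ \dots,\ \partial_\lambda w_m,\ \xi\bar\sigma
\]
are linearly independent for $\lambda=0$, and so for all but finitely many $\lambda$. For $\lambda\neq0$ they lie in the image of $\partial_\lambda$, since $\partial_\lambda\bar\sigma=\lambda\xi\bar\sigma$. Thus $\rank\partial_\lambda>\rank\partial_0$ for general $\lambda$. This contradicts the choice of $\cE$.
\end{proof}

To pass from this bundle to a module, we follow the method of \cite{IMW25}, working on $Y$ instead of $B$.

\begin{theorem}\label{thm:exist}
If $D\cdot(Z-D)\geq0$ for all $0\leq D\leq Z$, then $R$ has an Ulrich module of rank two.
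\end{theorem}

\begin{proof}
Let $\cE$ be as in Lemma \ref{lem:bundle}. The obstructions to lifting $\cE$ to the successive thickenings $nZ$ lie in second cohomology groups on the curve $Z$, so they vanish. Since $R$ is complete, Grothendieck's existence theorem gives a vector bundle $\cF$ on $Y$ with $\cF|_Z=\cE$.

The elements $x_1,x_2$ generate $\cO_Y(1)$. So $\cE(j)$ is a quotient of a direct sum of copies of $\cE$, and $H^1(Z,\cE(j))=0$, for all $j\geq0$. By the theorem on formal functions, $H^1(Y,\cF)=0$. Put $M=H^0(Y,\cF(1))$, a finitely generated $R$-module of rank two. Since $H^0(Z,\cE)=0$, the inclusion $\cF(1)\subseteq\cF$ identifies $M$ with $H^0(Y,\cF)$. Take global sections in the exact Koszul complex
\[
0\to\cF\to\cF(1)^{\oplus2}\to\cF(2)\to0
\]
on $x_1,x_2$. We get the exact sequence
\[
0\to M\xrightarrow{(-x_2,\,x_1)}M^{\oplus2}\xrightarrow{(x_1,\,x_2)}H^0(Y,\cF(2))\to0.
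\]
Hence $M$ is MCM and $QM=H^0(Y,\m\cF(1))\supseteq\m M$. So $M$ is Ulrich.
\end{proof}

\begin{theorem}\label{thm:converse}
Suppose that $B$ is normal and $R^1g_*\cO_Y=0$. If $Z=D+D'$ with $D,D'$ effective and $D\cdot D'<0$, then $R$ has no weakly lim Ulrich sequences.
\end{theorem}

\begin{proof}
Let $M$ be an MCM module of rank $r$. Then $\cF_M$ is torsion-free. Let $\cF$ be the quotient of $g^*\cF_M$ by its torsion. Locally on $B$, the sheaf $\cF$ is a quotient of a free $\cO_Y$-module. The fibers of $g$ have dimension at most one, so $R^1g_*\cF=0$. Pushing forward $0\to\cF(1)\to\cF\to\cF|_Z\to0$ then shows that
\[
H^i\bigl(Z,\cF(-1)|_Z\bigr)=H^i\bigl(E,(g_*\cF)(-1)|_E\bigr)\qquad\text{for all }i.
\]
Since $B$ is normal, $g$ is an isomorphism outside finitely many closed points. So $\cF_M\subseteq g_*\cF$ has finite colength. By the snake lemma, the kernel and cokernel of $\cU_M\to(g_*\cF)|_E$ have the same finite length. Put $\cG=\cF(-1)$. Proposition \ref{prop:estimate} now gives
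\[
\chi(\cG|_Z)=\chi(\cU_M(-1))\leq0\qquad\text{and}\qquad h^1(\cG|_Z)\leq h^1(\cU_M(-1))\leq\gamma\,\delta(M).
\]
The sheaves $\cG|_D$ and $\cG|_{D'}$ are quotients of $\cG|_Z$, so each has Euler characteristic at least $-\gamma\,\delta(M)$. As $\cG$ is torsion-free, there is an exact sequence
\[
0\to\bigl(\cG\otimes\cO_Y(-D)\bigr)|_{D'}\to\cG|_Z\to\cG|_D\to0.
\]
Using \eqref{eq:RR}, we obtain
\[
0\geq\chi(\cG|_Z)=\chi(\cG|_D)+\chi(\cG|_{D'})-r\,D\cdot D'\geq-2\gamma\,\delta(M)+r.
\]
Thus $\delta(M)\geq e(M)/(2\gamma\,e(R))$, and Theorem \ref{thm:C} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Theorem \ref{thm:exist} gives $(d)\Rightarrow(c)$, and $(c)\Rightarrow(b)\Rightarrow(a)$ is clear. If $B$ has rational singularities, then Theorem \ref{thm:converse} gives $(a)\Rightarrow(d)$.
\end{proof}

\begin{corollary}\label{cor:exist}
Let $R$ be a complete local domain of dimension $2$ with infinite residue field. If $e(R)\leq3$, or if $E$ is generically reduced, then $R$ has an Ulrich module of rank two.
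\end{corollary}

\begin{proof}
Let $Z=D+D'$ with $D,D'$ effective. By negative definiteness,
\[
D\cdot D'=\tfrac14Z^2-(D-\tfrac12Z)^2\geq-\tfrac14e(R).
\]
If $e(R)\leq3$, the integer $D\cdot D'$ is therefore nonnegative.

Now suppose that $E$ is generically reduced. Then $B$ is regular at the generic points of $E$, and the components of $Z$ not contracted by $g$ have multiplicity one. Let $\Delta$ be the $\mathbb Q$-divisor supported on the contracted curves such that $(D+\Delta)\cdot\Gamma=0$ for every contracted curve $\Gamma$. By negative definiteness, $D+\Delta$ is effective. It has no component in common with the noncontracted part of $D'$, so $(D+\Delta)\cdot D'\geq0$. Since $Z\cdot\Delta=0$, we have $\Delta\cdot D'=-\Delta\cdot D=\Delta^2\leq0$. Hence $D\cdot D'\geq0$. In both cases Theorem \ref{thm:exist} applies.
\end{proof}

\begin{remark}
Let $S=k[\![u,v]\!]$. Yhee's ring $k+(u,v)^2S$ has multiplicity $4$ and no weakly lim Ulrich sequences \cite{Y}. So the bound $e(R)\leq3$ is sharp. For this ring, $Y=B$ is the blowup of the closed point of $\Spec S$, and $Z=2W$ with $W^2=-1$. The subring $k+(u^2,v^2)S$ has the same $Y$ and $Z$, but its blowup is not normal, and $S$ is an Ulrich module over it. So $(b)\Rightarrow(d)$ in Theorem \ref{thm:D} needs some hypothesis on the blowup. We do not know whether $(a)\Rightarrow(b)$ holds for every complete local domain of dimension $2$.
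\end{remark}

\begin{thebibliography}{IMW25}

\bibitem[A]{A} C. Anghel. ``Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem.'' arXiv:2609.02718.

\bibitem[AC]{AC} C. Anghel and F. Chindea. ``Geometric obstructions to lim Cohen--Macaulay sequences.'' arXiv:2611.41725.

\bibitem[AB]{AB} M. Auslander and R.-O. Buchweitz. ``The homological theory of maximal Cohen--Macaulay approximations.'' M\'em. Soc. Math. France 38 (1989), 5--37.

\bibitem[BHM]{BHM} B. Bhatt, M. Hochster, and L. Ma. ``Lim Cohen--Macaulay sequences of modules.'' arXiv:2410.18372.

\bibitem[BHU]{BHU} J. P. Brennan, J. Herzog, and B. Ulrich. ``Maximally generated Cohen--Macaulay modules.'' Math. Scand. 61 (1987), 181--203.

\bibitem[BH]{BH} W. Bruns and J. Herzog. \emph{Cohen--Macaulay Rings.} Revised edition. Cambridge University Press, 1998.

\bibitem[CF]{CF} F. Catanese and M. Franciosi. ``Divisors of small genus on algebraic surfaces and projective embeddings.'' Israel Math. Conf. Proc. 9 (1996), 109--140.

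\bibitem[SGA2]{SGA2} A. Grothendieck. \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux.} North-Holland, 1968.

\bibitem[HUB]{HUB} J. Herzog, B. Ulrich, and J. Backelin. ``Linear maximal Cohen--Macaulay modules over strict complete intersections.'' J. Pure Appl. Algebra 71 (1991), 187--202.

\bibitem[IMW22]{IMW22} S. B. Iyengar, L. Ma, and M. E. Walker. ``Multiplicities and Betti numbers in local algebra via lim Ulrich points.'' Algebra Number Theory 16 (2022). arXiv:2104.10140.

\bibitem[IMW25]{IMW25} S. B. Iyengar, L. Ma, and M. E. Walker. ``Ulrich modules over local rings of dimension two.'' arXiv:2510.02698.

\bibitem[IMWZ]{IMWZ} S. B. Iyengar, L. Ma, M. E. Walker, and Z. Zhuang. ``Non-existence of Ulrich modules over Cohen--Macaulay local rings.'' arXiv:2403.15566.

\bibitem[K]{K} O. Karpenkov. ``Completely empty pyramids on integer lattices and two-dimensional faces of multidimensional continued fractions.'' Monatsh. Math. 152 (2007), 217--249.

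\bibitem[L69]{L69} J. Lipman. ``Rational singularities, with applications to algebraic surfaces and unique factorization.'' Publ. Math. IH\'ES 36 (1969), 195--279.

\bibitem[L78]{L78} J. Lipman. ``Desingularization of two-dimensional schemes.'' Ann. of Math. 107 (1978), 151--207.

\bibitem[M]{M} L. Ma. ``Lim Ulrich sequences and Lech's conjecture.'' Invent. Math. 231 (2023), 407--429.

\bibitem[NN]{NN} J. Nagy and A. N\'emethi. ``The Abel map for surface singularities I: generalities and examples.'' Math. Ann. 375 (2019), 1427--1487.

\bibitem[OAI]{OAI} OpenAI. ``Lech's multiplicity conjecture.'' Preprint, September 2026.

\bibitem[S]{S} J.-P. Serre. \emph{Local Algebra.} Springer, 2000.

\bibitem[U]{U} B. Ulrich. ``Gorenstein rings and modules with high numbers of generators.'' Math. Z. 188 (1984), 23--32.

\bibitem[Y]{Y} F. C. Yhee. ``Ulrich modules and weakly lim Ulrich sequences do not always exist.'' arXiv:2104.05766.

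\end{thebibliography}
\end{document}
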